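# The surreal integral of elementary functions: existence, uniqueness and genetic definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, without the axiom of choice, an integral with surreal limits for all continuous functions definable in $\mathbb R_{\rm an,exp}$, of any exponential height and logarithmic depth. It is linear and positive, and it satisfies the fundamental theorem and the full substitution rule. We then classify such integrals. Under a continuity condition, which is automatic if all sets of reals have the Baire property, they form a line, parametrized by the constant term of $\operatorname{Ei}(\omega)$. Finally, we give inductive Conway-style definitions of the resulting primitives and of the surreal functions of Costin and Ehrlich.

## 1. Introduction

Conway, Kruskal and Norton sought a natural integral on the surreal field $\mathbf{No}$, given by a genetic (simplicity-recursive) definition [Co, pp. 227–228]. The difficulty is to cross from finite to infinite numbers. Conway and Kruskal knew that $\operatorname{Ei}(\omega)$ should be $e^\omega\sum k!\,\omega^{-k-1}$ plus a constant, but could not determine the constant (see [CE]). Such a constant must be chosen for every divergent integral, consistently with all the rules of calculus.

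### Previous results

Norton's integral and Fornasiero's variant [Fo] fail for $e^t$. Kaiser [Ka] integrates semialgebraic functions over non-archimedean fields.

The strongest result on $\mathbf{No}$ is due to Costin and Ehrlich [CE]. Using Écalle–Borel summation, they construct a choice-free integral for a class of resurgent functions of exponential height one. This class omits $e^t/\log t$, $t^t$ and $e^{t^2}/(1+e^{-t})$, and it is not closed under substitution. They ask for a theory at arbitrary height and depth (their Problem 1) and for a genetic formulation (their Question 2). For large function spaces no choice-free integral exists [CEF, CE].

At arbitrary height there are embeddings of Hardy fields into transseries [vdH2, ADH], but these are noncanonical and need not respect composition. Écalle's accelero-summation [Ec] is designed to respect composition. Its rigorous development beyond height one is part of Problem 1, and we do not use it.

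### Results

An *integrand* is a continuous function $f$ on an open real interval $I$ that is definable, with real parameters, in $\mathbb R_{\rm an,exp}$. This covers everything built from algebraic functions, $\exp$, $\log$ and analytic functions on compact boxes by composition and inversion. Since $\mathbf{No}$ is an elementary extension of $\mathbb R_{\rm an,exp}$ [DE], $f$ extends canonically to the surreal interval $I^*$ with the same endpoints.

An *integral* assigns a number $\int_a^b f\in\mathbf{No}$ to each integrand and all $a,b\in I^*$, subject to the following axioms.

- **(I1)** It is $\mathbb R$-linear in $f$, additive over intervals and compatible with restriction of $f$. For real $a,b$ it is the Riemann integral.
- **(I2)** If $a\le b$ and $f\ge0$ on $[a,b]$, then $\int_a^bf\ge0$.
- **(I3)** $\int_a^b g'=g(b)-g(a)$ for every $C^1$ integrand $g$.
- **(I4)** $\int_a^b (f\circ g)g'=\int_{g(a)}^{g(b)}f$ for every $C^1$ integrand $g$ with values in $I$.
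- **(I5)** If $I$ is unbounded above and $a\in I$ is real, there is a transseries $S$ with $S'=f$ such that $\int_a^yf=S(y)$ for all positive infinite $y$.

Axiom (I5) is termwise integration at infinite arguments. It leaves all the real constants of integration free.

Let $B_\rho$ be the Banach space of real power series $\Phi$ in $d$ variables with $\sum|\Phi_k|\rho^{|k|}<\infty$. Call an integral *regular* if the constant term of
$$\int_a^\omega e^t\,\mathfrak n(t)\,\Phi(\mathfrak m_1(t),\dots,\mathfrak m_d(t))\,dt$$
is continuous in $\Phi\in B_\rho$. This is required for every $\rho>0$, all definable transmonomials $\mathfrak n,\mathfrak m_i$ of size $e^{o(t)}$ with $\mathfrak m_i\to0$, and all sufficiently large real $a$.

**Theorem A (existence).** For every $\kappa\in\mathbb R$ there is an explicit regular integral $\int^\kappa$, constructed without choice, for which
$$\int_1^\omega \frac{e^t}{t}\,dt=e^\omega\sum_{k\ge0}\frac{k!}{\omega^{k+1}}-\operatorname{Ei}(1)+\kappa .$$

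**Theorem B (uniqueness).**

1. Every regular integral is one of the $\int^\kappa$.
2. Assume dependent choice (DC) and that every set of reals has the Baire property. Then every integral is regular. So, if ZF is consistent, DC cannot prove that any other integral exists.
3. Exactly one regular integral, namely $\int^0$, gives $\int_0^\omega e^{t^2}dt$ the simplest of its possible values.

Thus the rules of calculus, with one application of Conway's simplicity principle, determine every constant. For example, the constant term of $\int_0^\omega t^t\,dt$ is $-\int_0^\infty y^{-y}\cos(\pi y)\,dy$.

The axioms do not mention Borel summation, yet they force it (§8). Costin [C] classified the extensions of Borel summation for nonresonant rank-one differential systems. Theorem B assumes no summation method and no differential equation.

**Theorem C (genetic definition).** For any integral, the function $y\mapsto\int_a^yf$, with $a$ real, is given on each of finitely many intervals with real or infinite endpoints by a finite composition of real constants, field operations, $\exp$, $\log$, and functions defined by the simplicity recursion (G) of §7. The same holds, on a half-line $\{y\in\mathbf{No}:y>a\}$ with $a$ real, for the extensions and antiderivatives that [CE] assigns to the members of its class $\mathcal F_{\mathcal R}$. No case distinction between finite and infinite arguments is made.

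**Scope.** Theorem A settles Problem 1 of [CE] for integrands with convergent transseries, whose primitives generally diverge. We do not treat all resurgent integrands, or integrands with surreal parameters. Theorem C answers Question 2 in the sense that each function is defined by a true induction on simplicity. That induction takes real functions as input and does not itself select $\kappa$.

As in [CE], we work in NBG without choice. Each instance of a quoted result involves data coded by a set $A$ of ordinals, and holds without choice by absoluteness from $L[A]$.

## 2. Preliminaries

We write $\prec,\preceq,\asymp,\sim$ for the usual asymptotic relations. Put $\ell_0=x$ and $\ell_{j+1}=\log\ell_j$.

### Quoted facts

**(P1)** [vdH1] Let $\mathbb T$ be the ordered differential field of grid-based transseries. Its elements have the form $\mathfrak n\Phi(\mathfrak m)$, where $\mathfrak n$ is a monomial, $\mathfrak m$ is a finite tuple of monomials $\prec1$, and $\Phi$ is a formal power series. The monomials are the $e^P$ with $P$ *purely large*, meaning that all monomials of $P$ are $\succ1$. The field is closed under $\exp$, $\log$, integration, composition and compositional inversion, and it obeys l'Hôpital's rule. Every $S\succ1$ satisfies $S\succ\ell_j$ for some $j$.

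**(P2)** [BM] For positive infinite $y\in\mathbf{No}$, evaluation $S\mapsto S(y)$ is an embedding of ordered exponential fields over $\mathbb R$ that preserves infinite sums. Moreover $(S\circ U)(y)=S(U(y))$. Evaluation at $\omega$ sends monomials to monomials.

**(P3)** [M, Theorems A and B] If $S'\ge0$, then $y\mapsto S(y)$ is nondecreasing. If $\log|S|\sim x$, $\varphi\sim x$ and $\delta\prec1$, then
$$S\circ(\varphi+\delta)=\sum_{k<N}(S^{(k)}\circ\varphi)\frac{\delta^k}{k!}+O\big((S^{(N)}\circ\varphi)\delta^N\big).$$

**(P4)** [DMM1, DMM2] The structure $\mathbb R_{\rm an,exp}$ is o-minimal. Its functions are piecewise analytic, and piecewise given by terms in restricted analytic functions, field operations, $\exp$ and $\log$. Its Hardy field $H$ of germs at $+\infty$ embeds in $\mathbb T$ by interpreting terms. The embedding preserves order, differentiation and composition.

We regard $H$ as a subfield of $\mathbb T$. For $h\in H$, the value $h(y)$ in (P2) is the value of the canonical extension.

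### Convergent series

For a group $\mathfrak G$ of monomials in $H$, let $\mathbb R\{\mathfrak G\}$ consist of all $\mathfrak n\Phi(\mathfrak m)$ with $\mathfrak n,\mathfrak m_i\in\mathfrak G$ and $\Phi$ convergent. This ring contains all subseries of its elements. By Dickson's lemma, its elements $\prec1$ can be written as $\Phi(\mathfrak m)$ with $\Phi(0)=0$. Hence it is a field, closed under restricted analytic functions.

If a series $\mathfrak n\Phi(\mathfrak m)$ has support in a subgroup $\mathfrak G'$, it can be rewritten with $\mathfrak n,\mathfrak m_i\in\mathfrak G'$, preserving convergence if $\Phi$ converges. Indeed, the relevant exponents form finitely many translates of the monoid $\{k:\mathfrak m^k\in\mathfrak G'\}$, which is finitely generated by Gordan's lemma.

Let $\mathfrak M_0$ be the group generated by the $\ell_j$, and put
$$\mathfrak M_{n+1}=\{e^P:P\in\mathbb R\{\mathfrak M_n\}\text{ purely large}\},\qquad \mathfrak M=\bigcup_n\mathfrak M_n .$$
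The field $\mathbb R\{\mathfrak M\}$ is closed under $\exp$ and $\log$, so it equals $H$ (compare [KS, §2]).

Let $V$ be the space of real germs $F$ with $F'\in H$. It is closed under right composition with $H^{>\mathbb R}=\{g\in H:g\to+\infty\}$.

**Lemma 1.** Let $F\in V$ and $S\in\mathbb T$ with $S'=F'$.

(a) $F$ has a finite limit $\iff S\preceq1\iff F'\prec(1/\ell_j)'$ for some $j$.

(b) $\operatorname{supp}S\subseteq\mathfrak M$.

*Proof.* (a) If $S\preceq1$, then $S$ differs from a constant by $o(1/\ell_j)$ for some $j$. So $F'\prec(1/\ell_j)'$, and this implies that $F$ converges. If $S\succ1$, then $F'\succ\ell_j'$ for some $j$, and $F$ diverges.

(b) We first show that if $U\not\asymp1$ and $U'\sim h\in H^\times$, then the leading term of $U$ lies in $H$. After composing with an iterate of $\exp$, we may assume $\log|U|\succ x$. Then $U/U'\prec1$, and differentiating gives $UU''\sim U'^2$. Also $U'\not\asymp1$, so $U''\sim h'$. Thus $U\sim h^2/h'\in H$.

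Now suppose $\mathfrak p$ is the largest monomial of $S$ outside $\mathfrak M$, and let $U$ be the tail of $S$ starting at $\mathfrak p$. Then $U'=F'-(S-U)'$ has support in $\mathfrak M$. By the first paragraph $\mathfrak p\in\mathfrak M$, a contradiction. ∎

### Subexponential series

Define two convex groups of monomials:
$$\mathfrak S=\{\mathfrak m:\log\mathfrak m\prec x\},\qquad \mathfrak P=\{\mathfrak m:\log\mathfrak m\preceq\log x\}.$$
Let $\widehat K$ be the field of transseries supported in $\mathfrak S$, and let $K=\widehat K\cap H$. Put $\mathfrak G_n=\mathfrak M_n\cap\mathfrak S$ and $K_n=\mathbb R\{\mathfrak G_n\}$. Then $K=\bigcup K_n$, $\mathfrak G_0=\mathfrak M_0$, and
$$\mathfrak G_{n+1}=\{e^P:P\in K_n\text{ purely large},\ P\prec x\}.\tag{1}$$
Every $P$ in (1) is supported in $\mathfrak P$.

Call $\delta$ *exponentially small* if $\delta\preceq e^{-\varepsilon x}$ for some real $\varepsilon>0$. Every $b\in\mathbb T$ with $\log|b|\prec x$ *splits* uniquely as $b_0+\delta$, with $b_0\in\widehat K$ and $\delta$ exponentially small. If $b\in H$, then $b_0\in K$.

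Put $\Gamma=\{\varphi\in K:\varphi\sim x\}$. A *scale* is a term $z=r\mathfrak z$ with $r>0$ real and $1\prec\mathfrak z\in\mathfrak M$.

**Lemma 2.**

(a) Every finite subset of $K_n$ lies in a differential field $\mathbb R\{\mathfrak G\}$ with $x\in\mathfrak G\subseteq\mathfrak G_n$ and $\mathfrak G$ finitely generated. If the supports lie in $\mathfrak P$, one can take $\mathfrak G\subseteq\mathfrak P$. The field $\widehat K$ is also closed under differentiation.

(b) For $h\in K$, the sum $\hat h=\sum_k(-1)^kh^{(k)}$ exists in $\widehat K$, and $(e^x\hat h)'=e^xh$.

(c) If $z$ is a scale or $z\in\Gamma$, every monomial $\mathfrak m$ of an element of $\widehat K\circ z$ satisfies $\log\mathfrak m\prec z$.

(d) $\Gamma$ is a group under composition.

*Proof.* (a) For $n=0$, use $\langle\ell_0,\dots,\ell_j\rangle$. For $n+1$, only finitely many generators $e^{P_i}$ are involved. Apply the inductive hypothesis to the $P_i$ and adjoin the $e^{P_i}$. For $\widehat K$, use $(e^P)'=P'e^P$ and induction on height.

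(b) Take $\mathfrak G$ as in (a). The supports of $\mathfrak g'/\mathfrak g$, for $\mathfrak g\in\mathfrak G$, lie in a single grid $D\subseteq\mathfrak S$ of monomials $\prec1$. Hence $\operatorname{supp}h^{(k)}\subseteq(\operatorname{supp}h)D^k$, and the sum exists. The identity telescopes.

(c) The series supported in $\{\mathfrak m:\log\mathfrak m\prec z\}$ form a field containing $z$. It is closed under infinite sums, under $\log$, and under $\exp$ of elements $\prec z$. Induct on height.

(d) Closure under composition follows from (c). For $\varphi\in\Gamma$, split $\varphi^{-1}=\psi+\delta$. By the mean value theorem, $\varphi\circ\psi-x$ is exponentially small. It lies in $K$, so it is zero. ∎

## 3. Integrals as expansion maps

An *expansion map* is a linear map $\tau:V\to\mathbb T$ such that:

- **(T1)** $(\tau F)'=F'$;
- **(T2)** $\tau h=h$ for $h\in H$;
- **(T3)** $\tau F\prec1$ whenever $F\to0$;
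- **(T4)** $\tau(F\circ g)=(\tau F)\circ g$ for $g\in H^{>\mathbb R}$.

Such a map preserves order. Indeed, every $F\in V$ has an eventual sign; suppose $F>0$. If $F\to\infty$, then $F'>0$ and $\tau F\succ1$ by Lemma 1. If $F\to r>0$, then $\tau F\sim r$. If $F\to0$, then $F'<0$ and $\tau F\prec1$. In each case $\tau F>0$.

**Proposition 3.** Integrals correspond bijectively to expansion maps, through
$$(\tau F)(y)=F(a)+\int_a^yF'\qquad(a\text{ a large real},\ y>\mathbb R).\tag{2}$$

*Proof.* Given an integral, (I1) and (I5) show that (2) defines a linear map satisfying (T1). Axioms (I3) and (I4) give (T2) and (T4). If $F\to0$, then eventually $|F'|\le(-1/\ell_j)'$ for some $j$. By (I2) and (I3),
$$|(\tau F)(y)|\le|F(a)|+1/\ell_j(a)$$
for all large real $a$. This gives (T3).

Conversely, let $\tau$ be an expansion map. A *chart* is one of the functions $\pm x$ or $r\pm1/x$ with $r\in\mathbb R$. Every non-real surreal is $m(y)$ for a unique chart $m$ and a unique $y>\mathbb R$. For a real primitive $F$ of an integrand $f$, define $F^*$ on $I^*$ by $F^*=F$ on $I$ and
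$$F^*(m(y))=\tau(F\circ m)(y).$$
Put $\int_a^bf=F^*(b)-F^*(a)$. Axioms (I1) and (I5) are immediate, and (I3) follows from (T2).

For (I4) we need $(F\circ g)^*=F^*\circ g$. At real points this is clear. The germ $g\circ m$ is either constant, in which case the identity at $m(y)$ is clear, or equal to $m_1\circ\gamma$ for a chart $m_1$ and some $\gamma\in H^{>\mathbb R}$. In the second case (T4) gives
$$(F\circ g)^*(m(y))=\tau(F\circ m_1)(\gamma(y))=F^*(g(m(y))).$$

For (I2), o-minimality gives a real interval $J$, not necessarily open, with $f\ge0$ on $J$ and $[a,b]\subseteq J^*$. If $a$ and $b$ have the same chart $m$, apply (P3) to $\pm\tau(F\circ m)$, whose derivative is $\pm(f\circ m)m'$.

Otherwise $[a,b]$ contains a real $r$. If $b=m(y)$, then eventually $F\circ m\ge F(r)$, so $F^*(b)\ge F(r)$ because $\tau$ preserves order. For real $b$ this inequality is clear. Likewise $F^*(a)\le F(r)$.

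Finally, any integral is determined by (2), by applying (I4) to charts. So the two constructions are mutually inverse. ∎

## 4. Reduction to a single scale

Let $V_0=\{F:F'\in e^xK\}$. The group $\Gamma$ acts on $V_0$ and on $e^xK$ by right composition. Call a linear functional $c:V_0\to\mathbb R$ *admissible* if
$$c(1)=1,\qquad c(e^xK)=0,\qquad c(F\circ\varphi)=c(F)\quad(\varphi\in\Gamma).$$

The scales in the next lemma play the role of Écalle's critical times.

**Lemma 4.** Every $F\in V$ is a finite sum $r+\sum F_j\circ z_j+o(1)$, with $r\in\mathbb R$, $F_j\in V_0$ and scales $z_j$. If $F\in H$, one can take $F_j\in e^xK$.

*Proof.* Choose $S=\mathfrak n\Phi(\mathfrak m)\in\mathbb T$ with $S'=F'$, taking $S=F$ if $F\in H$. Let $Z(S)$ be the set of leading terms of $\log\mathfrak p$, for $1\prec\mathfrak p\in\operatorname{supp}S$. These are scales by Lemma 1(b).

We claim that $Z(S)$ is finite. If not, there are exponents $k^1,k^2,\dots$ such that the $L_j=\log(\mathfrak n\mathfrak m^{k^j})$ are positive and pairwise non-asymptotic. Passing to a subsequence, each coordinate of $k^j$ is constant or strictly increasing. Let $P$ be the largest $-\log\mathfrak m_i$ among the increasing coordinates. Then $0<L_j\le L_1-(j-1)P$ for all $j$, so $P\prec L_1$. But $L_1-L_2\asymp P$, so $L_1\sim L_2$, a contradiction.

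Now induct on $|Z(S)|$. If $Z(S)$ is empty, apply Lemma 1(a). Otherwise let $z=\max Z(S)$, so that $\log|S|\sim z$. Splitting gives
$$S\circ z^{-1}=e^x(b_0+\delta),$$
and hence
$$e^{-x}(F\circ z^{-1})'=(b_0+b_0')+(\delta+\delta').$$
This is the splitting of an element of $H$, so $h=b_0+b_0'\in K$. Choose $F_1$ with $F_1'=e^xh$. If $F\in H$, then $b_0\in K$ and we take $F_1=e^xb_0$.

The germ $F-F_1\circ z$ has the same derivative as
$$S_1=S-e^z(b_0\circ z),$$
and $S_1\preceq e^{(1-\varepsilon)z}$ for some $\varepsilon>0$. By Lemma 2(c), every monomial of $e^z(b_0\circ z)$ has logarithm $\sim z$. Therefore $Z(S_1)=Z(S)\setminus\{z\}$. ∎

**Proposition 5.** Expansion maps correspond bijectively to admissible functionals: $c(F)$ is the constant term of $\tau F$.

*Proof.* If $\tau$ is an expansion map and $F'=e^xh$ with $h\in K$, then
$$\tau F=e^x\hat h+c(F).\tag{3}$$
The space $e^x\widehat K$ is $\Gamma$-stable, and its elements have no constant term. So $c$ is admissible. By Lemma 4, (T3) and (T4), $c$ determines $\tau$.

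Conversely, let $c$ be admissible, and define $\tau_0$ on $V_0$ by (3). This map commutes with $\Gamma$ and fixes $\mathbb R+e^xK$. Let $W\subseteq V\times\mathbb T$ be spanned by three kinds of pairs:

1. $(F\circ g,\ (\tau_0F)\circ g)$, with $F\in V_0$ and $g\in H^{>\mathbb R}$;
2. $(h,h)$, with $h\in H$;
3. *small pairs* $(F,S)$, with $F\to0$, $S\prec1$ and $F'=S'$.

The two components of a pair in $W$ have equal derivatives. The space $W$ is stable under right composition, and it projects onto $V$ by Lemmas 1 and 4. It remains to show that $W$ is a graph.

We claim that $W$ is spanned by small pairs and by pairs of the first kind in which $g$ is a scale. For pairs $(h,h)$ this follows from Lemma 4.

For a pair of the first kind with $F$ nonconstant, let $z$ be the leading term of $g$. Split $g\circ z^{-1}=\varphi+\delta$, with $\varphi\in\Gamma$. Every derivative of $F$ is $O(e^{2x})$, and $\delta$ is exponentially small. So for large $N$, Taylor's theorem and (P3) give
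$$F\circ(\varphi+\delta)=F\circ\varphi+h+o(1),\qquad (\tau_0F)\circ(\varphi+\delta)=\tau_0(F\circ\varphi)+h+o(1),$$
with the same element
$$h=\sum_{1\le k<N}(F^{(k)}\circ\varphi)\,\delta^k/k!\in H.$$
Composing with $z$ proves the claim.

Now let $(0,S)\in W$. Then $S$ is a constant, and
$$(0,S)=\sum_j\big(F_j\circ z_j,\ (\tau_0F_j)\circ z_j\big)+\text{a small pair},$$
with distinct scales $z_j$. If $F_j$ is nonconstant, then $\log|F_j\circ z_j|\sim z_j$. Distinct scales are not asymptotic, so the nonconstant term with the largest scale could not be cancelled. Hence all $F_j$ are constants, and their sum is zero. Thus $S\prec1$, and $S=0$. ∎

## 5. Existence

The next lemma is a form of the continuation theorem of Kaiser and Speissegger [KS]. We give a short proof.

**Lemma 6.** Every $h\in K$ extends holomorphically to some region $\{\operatorname{Re}w>0,\ |w|>R\}$. As $|w|\to\infty$ there, $h(w)$ tends on the Riemann sphere to its limit along the real axis. If $P\in K$, $P\to+\infty$ and $P\prec x$, then $\operatorname{Re}P(w)\to+\infty$.

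*Proof.* A nonzero element of $K_n$ is $r\mathfrak n(1+\Phi(\mathfrak m))$ with $\Phi(0)=0$. So the first two assertions for $K_n$ follow once the monomials of $\mathfrak G_n$ extend without zeros and those $\prec1$ tend to $0$. For $n=0$ this holds because $|\ell_j(w)|\sim\ell_j(|w|)$.

Assume these two assertions for $K_n$. By (1), it suffices to prove the last assertion for $P\in K_n$.

Let $L\in K_n$ with $L\to+\infty$ and $L\prec x$, and put $u=xL'/L$. We claim that $\operatorname{Re}u(w)>0$ for large $w$. The germ $u$ is positive and has a finite limit. The claim is clear if that limit is positive.

If $u\to0$, the limit of $xu'/u$ is at most $0$. A negative limit would give $u\le x^{-\varepsilon}$ and make $L$ bounded. So $wu'/u\to0$, and
$$\arg u(re^{i\theta})=\int_0^\theta\operatorname{Re}\frac{wu'}{u}\Big|_{w=re^{i\alpha}}d\alpha\longrightarrow0 .$$
This proves the claim.

Applying it to $L=P$ and $L=x/P$ gives $0<\operatorname{Re}(wP'/P)<1$. Integrating along arcs gives $|\arg P(w)|\le|\arg w|<\pi/2$. So $\operatorname{Re}P(w)>0$ for large $w$. The same applies to $P-N$ for every real $N$. ∎

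Call $F\in V_0$ *damped* if $F'\preceq e^x/x^2$. Such an $F$ extends to a half-plane $\operatorname{Re}w\ge A$, and
$$\lambda_0(F)=\lim_{t\to+\infty}F(A+it)$$
exists and does not depend on large $A$.

Every $F\in V_0$ can be damped by a substitution. If $F'=e^xh$, put $Q=\log(x+|h|)$. Then $F\circ\varphi$ is damped for every $\varphi\in\Gamma$ with $\varphi\le x-Q-2\log x$, since $|h\circ\varphi|\le e^Q$ and $\varphi'\sim1$.

**Lemma 7.** The number $\lambda(F)=\lambda_0(F\circ\varphi)$ is the same for all $\varphi\in\Gamma$ such that $F\circ\varphi$ is damped.

*Proof.* Since $\Gamma$ is a group, it suffices to compare two damped germs $G$ and $G\circ\psi$, where $\psi\in\Gamma$ and $\psi\ge x$. We may assume $G'=e^xh\ne0$.

By Lemma 6, we can choose $A$ so that $|h'/h|\le\frac12$ on $\operatorname{Re}w\ge A-1$, and $\psi$ maps $\operatorname{Re}w\ge A$ into that half-plane. Put $w_t=\psi(A+it)$. Since $\psi(w)/w\to1$, we have $\operatorname{Im}w_t\to+\infty$.

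On the horizontal segment from $w_t$ to the line $\operatorname{Re}w=A-1$, we have $|G'(w_t-s)|\le e^{-s/2}|G'(w_t)|$. Therefore
$$|G(w_t)-G(A-1+i\operatorname{Im}w_t)|\le2|G'(w_t)|=2\left|\frac{(G\circ\psi)'(A+it)}{\psi'(A+it)}\right|\longrightarrow0 .$$
So $\lambda_0(G\circ\psi)=\lambda_0(G)$. ∎

**Proof of Theorem A.** The map $\lambda:V_0\to\mathbb C$ is linear, because finitely many germs can be damped simultaneously. It is $\Gamma$-invariant by Lemma 7, and $\lambda(1)=1$. It vanishes on $e^xK$: this space is $\Gamma$-stable, and if $e^xh$ is damped then $h\sim h+h'\preceq x^{-2}$. Hence
$$c_\kappa=\operatorname{Re}\lambda+\frac\kappa\pi\operatorname{Im}\lambda$$
is admissible. Propositions 5 and 3 turn it into an integral $\int^\kappa$.

The germ $\operatorname{Ei}-e^x/x$ is damped, and $\operatorname{Ei}(A+it)\to i\pi$. So $c_\kappa(\operatorname{Ei})=\kappa$, and (3) gives the stated formula.

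For regularity, let $F_\Phi=\int_a^xe^t\mathfrak n\Phi(\mathfrak m)\,dt$ with $\Phi\in B_\rho$. One $\varphi$ damps all these germs, and
$$(F_\Phi\circ\varphi)'=e^x\,k\,\Phi(\mathfrak m\circ\varphi),$$
where $k\in K$ is independent of $\Phi$ and $k\preceq x^{-2}$. Choose $A$ so large that $|(\mathfrak m_i\circ\varphi)(w)|<\rho$ for $\operatorname{Re}w\ge A$. Then
$$\lambda(F_\Phi)=F_\Phi(\varphi(A))+\int_A^{A+i\infty}e^wk(w)\,\Phi\big((\mathfrak m\circ\varphi)(w)\big)\,dw,$$
which is a bounded functional of $\Phi$. ∎

## 6. Uniqueness

Let $c$ be the admissible functional of a regular integral, and put $\kappa=c(\operatorname{Ei})$. Define
$$\mu(h)=(c-c_\kappa)(F)\qquad\text{where } F'=e^xh,\ h\in K.$$
This is well defined because $c-c_\kappa$ kills constants. We must prove $\mu=0$. We know the following.

- **(M1)** $\mu(h')=-\mu(h)$, and $\mu(1/x)=0$.
- **(M2)** $\mu(h)=\mu\big(e^{\varphi-x}\varphi'\cdot(h\circ\varphi)\big)$ for $\varphi\in\Gamma$.
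- **(M3)** For monomials $\mathfrak n$ and $\mathfrak m_i\prec1$ in $K$, the map $\Phi\mapsto\mu(\mathfrak n\Phi(\mathfrak m))$ is bounded on every $B_\rho$.

The key step shows that $\mu$ can be applied termwise to the exponential series, even when the exponent is infinitely large.

**Lemma 8.** Let $h,P\in K$ be supported in $\mathfrak P$, with $P\prec x$. Then for all real $s$,
$$\mu(he^{sP})=\sum_{n\ge0}\frac{s^n}{n!}\,\mu(hP^n).\tag{4}$$
In particular the left side extends to an entire function of $s$.

*Proof.* Let $\varphi_s\in\Gamma$ be the inverse of $x+sP$. By (M2),
$$\mu(he^{sP})=\mu\big(\varphi_s'\cdot(h\circ\varphi_s)\big).\tag{5}$$

Take $\mathfrak G\subseteq\mathfrak P$ for $h$ and $P$ as in Lemma 2(a). For $\mathfrak g\in\mathfrak G$, the germ $x\mathfrak g'/\mathfrak g$ is bounded and depends additively on $\mathfrak g$. So there is a single finite tuple $\mathfrak m$ of monomials $\prec1$ in $\mathfrak G$ such that
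$$x\mathfrak g'/\mathfrak g=A_{\mathfrak g}(\mathfrak m)\quad(\mathfrak g\in\mathfrak G),\qquad P=x\,p(\mathfrak m),\qquad P'=p_1(\mathfrak m),\qquad h=\mathfrak n\,q(\mathfrak m).$$
Here all the series converge, $\mathfrak n\in\mathfrak G$, and $p(0)=p_1(0)=0$.

Let $Y(t,y)$ be the flow of $\dot y_i=y_iA_{\mathfrak m_i}(y)$, and put $N(t,y)=\exp\int_0^tA_{\mathfrak n}(Y(v,y))\,dv$. Both are holomorphic near $(0,0)$, and $Y(t,0)=0$. For large $x$ and small real $t$,
$$\mathfrak m(xe^t)=Y(t,\mathfrak m(x)),\qquad \mathfrak n(xe^t)=\mathfrak n(x)N(t,\mathfrak m(x)).$$
With $\varphi_s=xe^t$ and $y=\mathfrak m(x)$, the equation $\varphi_s+sP\circ\varphi_s=x$ becomes
$$e^t\big(1+s\,p(Y(t,y))\big)=1 .$$

At $y=0$ this reads $e^t=1$, whatever $s$ is. Fix $R>0$. By the implicit function theorem and compactness, there is a holomorphic solution $t(s,y)$ with $t(s,0)=0$, defined for $|s|<R$ and $y$ in a polydisc about $0$. Since $\varphi_s'=1/(1+sP'\circ\varphi_s)$, we obtain
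$$\varphi_s'\cdot(h\circ\varphi_s)=\mathfrak n\,\Psi(s,\mathfrak m)\qquad(-R<s<R),$$
with $\Psi$ holomorphic on a domain of the same kind. By Cauchy's estimates, $\Psi=\sum s^n\Psi_n$ converges in some $B_\rho$ for $|s|<R$.

Lagrange's inversion formula, applied at each large real $x$, gives
$$\mathfrak n\Psi_n(\mathfrak m)=\frac{(-1)^n}{n!}(hP^n)^{(n)} .$$
Now (5), (M3) and (M1) give (4) for $|s|<R$. Since $R$ was arbitrary, the lemma follows. ∎

**Lemma 9.** Let $h,P\in\mathfrak M\cap\mathfrak P$ with $1\prec P\prec x$. Then $\mu(he^{-sP})=O(e^{-Ns})$ as $s\to+\infty$, for every $N$.

*Proof.* The function $u(s)=e^{Ns}\mu(he^{-sP})$ is continuous by Lemma 8. For $\sigma>0$, apply (M3) to the monomial $e^{-\sigma P}$. It gives $\mu(he^{-k\sigma P})=O(\rho^k)$ for every $\rho>0$. Hence $u(k\sigma)\to0$ as $k\to\infty$, for every $\sigma>0$. A continuous function with this property tends to $0$; this is Croft's lemma, a standard consequence of Baire's theorem on $\mathbb R$. ∎

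**Proposition 10.** $\mu=0$.

*Proof.* We first show by induction that $\mu$ vanishes on the group $\mathfrak L_j=\langle\ell_0,\dots,\ell_j\rangle$. For $j=0$, (M1) gives $\mu(x^n)=-n\mu(x^{n-1})$ and $\mu(1/x)=0$. So $\mu(x^n)=0$ for all $n\in\mathbb Z$.

Assume that $\mu$ vanishes on $\mathfrak L_j$, and fix $\mathfrak l\in\mathfrak L_j$.

*Step 1: square roots.* Let $L=\ell_j^{2^{-m}}$ with $m\ge0$, and suppose that $\mu(\mathfrak lL^n)=0$ for all $n\in\mathbb Z$. Put
$$\psi_n(s)=\mu\big(\mathfrak lL^ne^{-s\sqrt L}\big).$$
By Lemma 8, $\psi_n$ is entire and odd, and $\psi_n''=\psi_{n+1}$. By Lemma 9 and parity, $\psi_n$ and its derivatives decay faster than every exponential at both ends of $\mathbb R$. Integration by parts therefore gives, for all $k\ge0$,
$$\int_{\mathbb R}s^k\psi_n(s)\,ds=\int_{\mathbb R}s^k\psi_{n-k-1}^{(2k+2)}(s)\,ds=0 .$$
The Fourier transform of $\psi_n$ is thus entire and vanishes to infinite order at $0$. So $\psi_n=0$, and its linear coefficient gives $\mu(\mathfrak lL^{n+1/2})=0$.

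By induction on $m$, we get $\mu(\mathfrak l\,\ell_j^s)=0$ for every dyadic rational $s$.

*Step 2: logarithms.* For $n\in\mathbb Z$, put
$$\chi_n(s)=\mu\big(\mathfrak l\,\ell_{j+1}^n\,e^{-s\ell_{j+1}}\big).$$
By Lemma 8 these functions are entire, and $\chi_n'=-\chi_{n+1}$. By Step 1, $\chi_0=0$. Hence $\chi_n=0$ for $n\ge0$.

If $\chi_{n+1}=0$, then $\chi_n$ is constant, and it is zero by Lemma 9. So all $\chi_n$ vanish. Setting $s=0$ shows that $\mu$ vanishes on $\mathfrak L_{j+1}$.

*Step 3: exponentials.* We now know that $\mu$ vanishes on $\mathfrak G_0$, and hence on $K_0$ by (M3). Suppose it vanishes on $K_n$. For $e^P\in\mathfrak G_{n+1}$, (1) and Lemma 8 give
$$\mu(e^P)=\sum_k\mu(P^k)/k!=0.$$
By (M3), $\mu$ vanishes on $K_{n+1}$. ∎

**Proof of Theorem B.** Part 1 follows from Propositions 10, 5 and 3.

Under the hypotheses of part 2, every linear functional on a separable Banach space is continuous, by Pettis's theorem [Ke, 9.10]. So every integral is regular. These hypotheses are consistent relative to ZF [Sh]. (Automatic continuity was used in [CEF] to prove nonexistence results.)

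For part 3, let $F(x)=\int_0^{\sqrt x}e^{t^2}dt$, which lies in $V_0$. Subtracting two terms of its asymptotic series damps it, and those terms tend to $0$ on vertical lines. Hence
$$\lambda(F)=\int_0^{i\infty}\frac{e^w}{2\sqrt w}\,dw=\frac{i\sqrt\pi}2.$$
For $\int^\kappa$ this gives
$$\int_0^\omega e^{t^2}dt=e^{\omega^2}\sum_{k\ge0}\frac{(2k-1)!!}{2^{k+1}\omega^{2k+1}}+\frac{\kappa}{2\sqrt\pi}.$$
By (I5), every integral gives this series plus a real number. A proper truncation of a normal form is simpler than the number itself [G, Theorem 5.12]. So the simplest value occurs exactly at $\kappa=0$. ∎

## 7. Genetic definitions

Let $U\subseteq\mathbb R^d$ be open. Consider tuples $\xi$ of finite surreals whose standard part lies in $U$. We define $\Phi^\natural(\xi)$ for all $\Phi\in C^\infty(U)$ simultaneously, by induction on the simplicity of the coordinates, as in Conway's definition of the product.

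For real $\xi$, put $\Phi^\natural(\xi)=\Phi(\xi)$. Otherwise put
$$\Phi^\natural(\xi)=\big\{\,\Theta-|\xi_i-\eta|^N\ \big|\ \Theta+|\xi_i-\eta|^N\,\big\},\tag{G}$$
where
$$\Theta=\sum_{k\le N}(\partial_i^k\Phi)^\natural(\xi_1,\dots,\eta,\dots,\xi_d)\,\frac{(\xi_i-\eta)^k}{k!}.$$
Here $i\le d$, $N\ge1$, and $\eta$ ranges over the canonical left and right options of $\xi_i$ that are infinitely close to $\xi_i$. Taylor polynomials are used as options in the same spirit in [G, Fo].

**Lemma 11.** The recursion is well defined. Its value $\Phi^\natural(\xi)$ is the Taylor series of $\Phi$ at the standard part of $\xi$, summed in $\mathbf{No}$ at $\xi$.

*Proof.* Let $v$ be that sum, with $\xi$ not real. By induction and re-expansion of power series, $v-\Theta=O(|\xi_i-\eta|^{N+1})$. So $v$ lies strictly between the left and right options.

Let $v'$ be any number between the options, and let $\mathfrak q$ be a monomial of $v$. Then $\mathfrak q$ is a finite, possibly empty, product of infinitesimal monomials of the coordinates. So $\mathfrak q\succ\mathfrak p^N$ for some $N$ and some infinitesimal monomial $\mathfrak p$ of some $\xi_i$.

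The truncation $\eta$ of $\xi_i$ just before $\mathfrak p$ is simpler than $\xi_i$, and $\xi_i-\eta\asymp\mathfrak p$. Hence $v'-v\preceq\mathfrak p^N\prec\mathfrak q$. This holds for every $\mathfrak q$, so $v$ is a truncation of $v'$. Thus $v$ is the simplest number between the options. ∎

**Lemma 12.** Let $\mathfrak n,\mathfrak m_i\in\mathfrak M$, with $1\succ t=\mathfrak m_1\succeq\mathfrak m_i$ for all $i$. Let $\widehat\Phi$ be a formal power series, with truncations $\widehat\Phi_N$ of degree $N$. Suppose a smooth germ $F$ satisfies
$$(d/dt)^k\big(F/\mathfrak n-\widehat\Phi_N(\mathfrak m)\big)=O(t^{N-k})\qquad(k\le N).\tag{6}$$
Then $F=\mathfrak n\Phi(\mathfrak m)$ for a smooth $\Phi$ whose Taylor series at $0$ is $\widehat\Phi$.

*Proof.* By Borel's lemma, choose a smooth $\Psi$ with Taylor series $\widehat\Phi$. L'Hôpital's rule in $H$ gives $(d/dt)^k\mathfrak m_i=O(t^{1-k})$. By the chain rule and (6), the remainder $F/\mathfrak n-\Psi(\mathfrak m)$, viewed as a function of $t$, is $O(t^N)$ for all $N$, together with all its derivatives. So it equals $\psi(t)$ for a smooth $\psi$ that is flat at $0$. Put $\Phi(y)=\Psi(y)+\psi(y_1)$. ∎

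**Proof of Theorem C.** By Lemma 11 and induction on $n$, every element of $\mathbb R\{\mathfrak M_n\}$ is given on a surreal half-line by a composition of the permitted operations.

Let $F\in V$. By Lemma 1(b), $\tau F=\mathfrak n\widehat\Phi(\mathfrak m)$ with monomials in $\mathfrak M$. Since $\tau$ preserves order and fixes $H$, (6) holds for $k=0$. Adjoining a primitive to a Hardy field gives a Hardy field, so l'Hôpital's rule in $H(F)$ gives (6) for all $k$.

Take $\Phi$ from Lemma 12. For some real $a$ and all surreal $y>a$,
$$F^*(y)=\mathfrak n(y)\,\Phi^\natural(\mathfrak m(y)).\tag{7}$$
Indeed, at infinite $y$ both sides equal $(\tau F)(y)$, by Lemma 11. At finite $y$ both are given by the Taylor series of the analytic function $F$, by Lemma 11 and (T2).

An integrand is analytic outside a finite set. On one-sided neighborhoods of those points and of the ends of its domain, apply (7) to $F\circ m$ for the appropriate chart $m$. On the remaining compact intervals, $F^*=F^\natural$.

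Finally, a member of the class $\mathcal F_{\mathcal R}$ of [CE] is a finite sum of elements of $H$ and of terms $\mathfrak nu$ with $\mathfrak n\in\mathfrak M$. Here $u$ has a termwise differentiable asymptotic expansion
$$\widehat\Phi\big(1/x,\ x^{\beta_1}e^{-\alpha_1x},\dots,x^{\beta_d}e^{-\alpha_dx}\big),\qquad\alpha_i>0.$$
So (6) holds for $\mathfrak nu$, with $t=1/x$. The extension in [CE] uses Taylor series at finite points and this transseries at infinite points. It is therefore given by the right side of (7). The antiderivatives in [CE] are extensions of members of the same class. ∎

## 8. Two consequences

**Borel summation is forced.** Let $F'=e^xh$, where $h$ is $x^\beta$ times a convergent series in $1/x$. After subtracting an element of $e^xK$ from $F$, we may assume $h\preceq x^{-2}$. Let $b$ be the Borel transform of $h$, and put
$$v(w)=\int_0^{\infty e^{-i\pi/4}}e^{-wp}\,\frac{b(p)}{1-p}\,dp .$$
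Then $v'+v=h$, and $v(A+it)\to0$ as $t\to+\infty$. So $F-\lambda(F)=e^xv$. Taking real parts on the real axis shows that $F-c_0(F)$ is the principal value Borel sum of $e^x\hat h$. Thus on these integrands the integral singled out by Theorem B is the one defined in [CE].

**The integral of $t^t$.** Let $g$ be the inverse of the scale $x\log x$. The argument of Lemma 2(d) shows that $g\in K$. The germ $G=\int_0^{g}t^t\,dt$ satisfies $G'=e^xh$ with $h=1/(1+\log g)$.

The germ $G-e^x(h-h')$ is damped, and the subtracted term tends to $0$ on vertical lines. So $\lambda(G)$ is the integral of $t^t$ from $0$ to infinity along a path that eventually follows $\operatorname{Re}(t\log t)=A$ in the upper half-plane. We can rotate this path to the negative axis, since the connecting arc of radius $r$ contributes $O(1/\log r)$. This gives
$$\lambda(G)=-\int_0^\infty y^{-y}e^{-i\pi y}\,dy .$$
Its real part is the constant term stated in §1.
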